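\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ppirr}{$\mathbb{P}^2$-irreducible}
\newcommand{\rpp}{\mathbb{R}P^2}
\newcommand{\rps}{\mathbb{R}P^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\N}{\mathcal{N}}

\title{Almost all closed irreducible 3-manifolds\\ are non-orientable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there are $n^{n/3+o(n)}$ closed irreducible 3-manifolds of
Matveev complexity at most $n$, and that almost all of them contain two-sided
projective planes. The proof combines a description of their minimal spines
with new constraints on vertex links. As an application we find the exact
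complexity of every member of a family of closed 3-manifolds that is large
enough to attain this growth rate.
\end{abstract}

\section{Introduction}

A census of 3-manifolds lists the manifolds of some type up to a given
complexity. Computers can reach only the first few levels, and it is natural
to wonder what lies beyond them. How quickly does the census grow, and what
does a typical entry look like?

Martelli and Petronio \cite{mp} name the density of orientable manifolds as
one of the things that enumeration should reveal. In the known tables these
manifolds dominate. Among the closed {\ppirr} manifolds with at most ten
tetrahedra, Burton \cite{burton} finds $4\,978$ that are orientable and only
$136$ that are not.

Some asymptotic results are available for related objects. Chapuy and Perarnau
\cite{cp} count coloured triangulations of 3-manifolds up to an exponential
factor, though without distinguishing the underlying manifolds. Frigerio,
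Martelli and Petronio \cite{fmp} give superexponentially many manifolds with
boundary whose complexity is known. For closed manifolds, the first infinite
families of known complexity are due to Jaco, Rubinstein and Tillmann
\cite{jrt}, and to our knowledge no growth exponent has been determined.

In this paper we study the census of all closed irreducible 3-manifolds,
ordered by Matveev complexity \cite{matveev}. We obtain three results.
\begin{itemize}
\item The number of such manifolds of complexity $\le n$ is $n^{n/3+o(n)}$
(Theorem~\ref{t-growth}).
\item All but a superexponentially small fraction of them contain $n/45$
disjoint two-sided projective planes with connected complement. In particular,
the orientable manifolds and the hyperbolic manifolds have density zero
(Theorem~\ref{t-typical}).
\item Each connected 8-valent graph on $k$ vertices gives a closed irreducible
manifold of complexity exactly $9k+1$, and different graphs give different
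manifolds (Theorem~\ref{t-exact}).
\end{itemize}

It should be stressed that we allow two-sided projective planes, which the
tables of \cite{burton} exclude. For manifolds that contain them, the
complexity can be smaller than the least number of tetrahedra. Finiteness of
the census is usually stated for {\ppirr} manifolds only \cite{martelli,mp};
we shall see that irreducibility is enough. For the {\ppirr} part of the
census we prove an upper bound with a smaller exponent, but we do not determine
its growth rate or its typical member.

Section~\ref{s-overview} gives the definitions and builds the manifolds that
provide the lower bound. Section~\ref{s-prelim} cuts a minimal spine into
triangulations in which edges may be identified with themselves in reverse.
Section~\ref{s-folded} proves a sharp bound on the number of such edges, and
Section~\ref{s-count} counts the triangulations. The main theorems are
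assembled in Section~\ref{s-census}.

\section{Overview of the Census} \label{s-overview}

All manifolds are connected and piecewise linear. A 3-manifold is
\emph{irreducible} if every embedded sphere bounds a ball.

\subsection{Spines}

A compact polyhedron is \emph{simple} if the link of every point embeds in the
complete graph $K_4$. Its \emph{vertices} are the points whose link is $K_4$.
A \emph{spine} of a closed 3-manifold $M$ is a simple polyhedron $P\subset M$
whose complement is an open ball. The \emph{complexity} $c(M)$ is the least
number of vertices of a spine, and a spine attaining it is \emph{minimal}. We
write $\N(n)$ for the number of homeomorphism types of closed irreducible
3-manifolds with $c(M)\le n$.

Suppose that every link in $P$ is a circle, a theta graph or $K_4$. Points of
the last two types form the \emph{singular set}, and the components of the
remainder are the \emph{sheets}. A simple closed curve in a sheet is
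\emph{twisted} if travelling around it exchanges the two sides of the sheet.
We make repeated use of two moves.
\begin{itemize}
\item \emph{Puncturing:} Delete an open disc contained in a sheet. This joins
the regions on its two sides and destroys every vertex in its closure.
\item \emph{Plugging:} Let $\gamma$ be the twisted core of an annular sheet,
and suppose its double cover bounds a disc in the complement of $P$. Perturb
this double cover so that its projection to the sheet has just one double
point, and attach the disc. The two branches at the double point arrive from
opposite sides of the sheet, so the result is simple and has exactly one new
vertex.
\end{itemize}

\subsection{Manifolds from Graphs}

The involution $x\mapsto -x$ of $\TT=\mathbb{R}^3/\Z^3$ has eight fixed
points. Remove a small invariant open ball around each, and let $\Omega$ be the
quotient. Its boundary consists of eight projective planes.

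\begin{defn}[The manifolds $M_\Gamma$]
Let $\Gamma$ be a connected 8-valent multigraph. We write $M_\Gamma$ for any
closed manifold obtained by taking a copy of $\Omega$ for each vertex and
gluing boundary components in pairs as the edges direct.
\end{defn}

The second assertion below is an instance of the homotopy invariance of the
graph of projective planes, studied by Heil and Negami \cite{hn}. We include a
direct argument.

\begin{lemma} \label{l-family}
The manifold $M_\Gamma$ is irreducible, and it determines $\Gamma$ up to
isomorphism. If $\Gamma$ has $k$ vertices then $c(M_\Gamma)\le 9k+1$.
\end{lemma}

\begin{proof}
A sphere in $\Omega$ lifts to two disjoint spheres in $\TT$, which bound balls
exchanged by the involution. These balls cannot be nested and cannot cover
$\TT$, so they are disjoint. They therefore contain no fixed point, and project
to a ball in $\Omega$. Thus $\Omega$ is irreducible. Every two-sided curve in
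$\rpp$ bounds a disc, so the usual innermost disc argument shows that
$M_\Gamma$ is irreducible too.

The group $\pi_1(M_\Gamma)$ acts on a tree with quotient $\Gamma$, vertex
groups $\Z^3\rtimes\{\pm1\}$ and edge groups $\Z_2$. An involution in a vertex
group fixes exactly one edge at that vertex. Hence the edges of the tree
correspond to the involutions of $\pi_1(M_\Gamma)$. A subgroup isomorphic to
$\Z^3$ is one-ended and so fixes a unique vertex. Hence the vertices correspond
to the maximal such subgroups. An edge meets a vertex precisely when the
involution normalises the subgroup, and so the group determines $\Gamma$.

Finally, consider the Voronoi decomposition of $\TT$ about the two points
$\pm(\frac14,\frac14,\frac14)$. It consists of two truncated octahedra, and its
2-skeleton is simple with twelve vertices. The involution exchanges the two
cells and fixes the centres of the eight hexagons. We obtain a polyhedron in
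$\Omega$ with six vertices, meeting each boundary component in a one-sided
circle. Glue $k$ copies so that these circles match. The complement is formed
from $k$ balls joined along $4k$ discs. Plugging the $3k+1$ discs outside a
spanning tree of $\Gamma$ gives a spine with $9k+1$ vertices.
\end{proof}

In this family each independent cycle of the graph costs three vertices and
offers roughly $n$ choices, which accounts for the exponent $1/3$. Our task is
to show that nothing does better.

\section{Preliminary Results} \label{s-prelim}

Throughout this section $M$ is a closed irreducible 3-manifold other than
$S^3$, $\rps$ or $L_{3,1}$. We begin by seeing what the standard
simplification of spines \cite{matveev,mp} yields when projective planes are
allowed.

\begin{lemma} \label{l-spine}
The manifold $M$ has a minimal spine $P$ in which every link is a circle, a
theta graph or $K_4$, every sheet is a disc or an annulus with twisted core,
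and every component of the singular set contains a vertex.
\end{lemma}

\begin{proof}
Among the minimal spines that cannot be collapsed further, choose one with as
few singular circles as possible. It is the union of a polyhedron with the
stated links and a graph. An edge of the graph is crossed by a sphere that
meets $P$ in one point. This sphere bounds a ball, and we may delete the part
of $P$ inside it and collapse again. In this way the graph is eliminated.

An untwisted curve $\gamma$ in a sheet extends to a sphere that meets $P$ only
in $\gamma$. The sphere bounds a ball $B$, and it cuts $M\setminus P$ into
three balls in a row. If $B$ contains the middle one, delete the part of $P$
inside $B$. If $B$ contains the outer two, replace this part by a spanning
disc. Either way we obtain a spine, so by the choice of $P$ there are no
singular points in $B$. Then $P\cap B$ is a surface that cuts $B$ into balls,
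and hence is a disc. So every untwisted curve bounds a disc in its sheet.

A twisted curve likewise extends to a projective plane. This is two-sided
because $M\ne\rps$, and so the curve is two-sided in its sheet. Thus all sheets
are orientable. An essential pair of pants or punctured torus would contain an
essential untwisted curve, and a sphere is not a spine. This leaves only discs
and twisted annuli.

Consider a circle component of the singular set. If its monodromy transposes
two of the three adjacent branches, then the boundary of a regular
neighbourhood of $P$ contains a M\"obius band, which is impossible for a
sphere. Otherwise the adjacent sheets have untwisted boundaries and are discs.
Then $P$ is either three discs with a common boundary, which is not a spine, or
the spine of $L_{3,1}$.
\end{proof}

Fix such a spine $P$, with $a$ annular sheets. Their cores extend to $a$
disjoint two-sided projective planes, which cut $M\setminus P$ into $a+1$
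balls. They cut $M$ into $r$ parts, one for each component of the singular set.
Put
\[ \beta=a-r+1. \]
Discarding the planes dual to a spanning tree leaves $\beta$ planes with
connected complement.

Dual to each part is a connected collection $T$ of tetrahedra with all their
triangular faces glued in pairs, which we call a \emph{piece}. It has one
tetrahedron for each vertex of $P$ in that part. Each disc sheet gives an
\emph{ordinary} edge of $T$. Each half of an annular sheet gives a
\emph{folded} edge, which is identified with itself in reverse. Each of the
balls gives a vertex, whose link is a triangulated sphere. An ordinary edge
contributes two vertices to these links, and a folded edge contributes one.

We recover the corresponding part of $M$ from $T$ by removing an open cone on
$\rpp$ about the midpoint of each folded edge. Every homeomorphism of $\rpp$ is
isotopic to the identity, so $M$ is determined by its pieces together with the
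pairing of their folded edges.

Orient the vertex links, so that each corner of a tetrahedron gives it an
orientation. Call an edge \emph{odd} if its two ends give opposite
orientations; this does not depend on the tetrahedron used. Each triangle has
zero or two odd sides. Folded edges are odd, since otherwise the projective
plane about the midpoint would be oriented. We refer to these facts as
\emph{parity}.

The next lemma adapts familiar restrictions on cones and on edges of low degree
\cite{burton-fp,burton}.

\begin{lemma} \label{l-links}
Every piece $T$ has the following properties.
\begin{itemize}
\item[\textup{(L1)}] No edge of a vertex link joins a link vertex to itself.
\item[\textup{(L2)}] Two link vertices that come from different edges of $T$
are joined by at most one link edge.
\item[\textup{(L3)}] No ordinary edge of degree three lies in three distinct
tetrahedra.
\end{itemize}
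\end{lemma}

\begin{proof}
A failure of (L3) would allow a 3-2 move, which removes a vertex from $P$.

The boundary of a regular neighbourhood of $P$ is divided into cells dual to
the link vertices. The cell at an end of an ordinary edge is one side of a disc
sheet. The cell of a folded edge is a polygon with a central hole, which double
covers a half-annulus; the covering involution is a half turn. A failure of
(L1) or (L2) gives a simple closed curve through $j=1$ or $j=2$ cells
respectively, which enters and leaves each cell by different sides.

In the cell of a folded edge these sides are not opposite. Indeed, opposite
sides correspond to the corners of one triangle at the two ends of a folded
side. These are different link edges, and by parity the other two sides of the
triangle are different edges of $T$. We route the curve the short way around
the hole, so that it cuts off a disc disjoint from its image under the half
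turn.

The curve now projects injectively to $P$. Attaching a disc along it adds $j$
vertices and splits the complementary ball in two. In any cell that it visits,
the curve cuts off a disc with different balls on its two sides. For a folded
edge this is the disc just described. For an ordinary edge it is one of the two
halves of the cell, since the curve misses the other side of that sheet. The
closure of this disc contains the $j$ new vertices and at least one old vertex.
Puncturing it contradicts minimality.
\end{proof}

\begin{lemma} \label{l-plugs}
Exactly $\beta$ of the pieces have more than one vertex. Each of these is a
single tetrahedron with two vertices and two folded edges.
\end{lemma}

\begin{proof}
Let $e$ be an edge joining distinct vertices of a piece. Puncturing the disc
dual to $e$ adds a 1-handle to the complementary ball. Its feet lie in
different members of our $a+1$ balls, so one of the projective planes supplies
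a meridian disc. Plugging this disc gives a spine again. By minimality, $e$
lies in only one tetrahedron $\Delta$.

It follows that the faces of $\Delta$ which contain an edge with distinct ends
are glued to one another. There are at least three such faces, so there are
four, and $\Delta$ is the entire piece. Each of the $a+1$ balls meets a
projective plane, so each vertex carries a folded edge. Thus $\Delta$ has two
vertices, each occurring twice, and two folded edges. Since the $r$ pieces have
$a+1=r+\beta$ vertices in total, there are $\beta$ pieces of this type.
\end{proof}

We call the remaining pieces \emph{principal}. Suppose a principal piece has
$v$ tetrahedra, $d$ ordinary edges and $m$ folded edges. Its vertex link is a
sphere with $4v$ triangles and $2d+m$ vertices, so $v=d+m/2-1$. Summing over
the principal pieces, we have $\sum(m/2-1)=a-r=\beta-1$ and
$\sum v=c(M)-\beta$. Therefore
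\begin{equation} \label{e-sums}
\sum d=c(M)-2\beta+1, \qquad \sum\Bigl(d-\frac m2+1\Bigr)=c(M)-3\beta+2 .
\end{equation}

\section{Folded Edges} \label{s-folded}

In this section $T$ is a principal piece with vertex link $\Lambda$. We show
that every term in the second sum of (\ref{e-sums}) is non-negative. No
additive error can be tolerated here, since a manifold may have linearly many
pieces.

Let $V$ be the vector space over $\Z_2$ generated by the edges of $T$, subject
to one relation for each triangle stating that its three sides sum to zero. The
following lemma is a form of the duality that associates self-dual codes with
involutions \cite{kp}.

\begin{lemma} \label{l-half}
The folded edges span a subspace of $V$ of dimension $m/2$.
\end{lemma}

\begin{proof}
Let $T^\circ$ be the part of $M$ corresponding to $T$, and let
$Q=P\cap T^\circ$. A linear functional on $V$ is a set of sheets of $Q$ that
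forms a relative cycle mod~2. We obtain $T^\circ$ from $Q\cup\partial T^\circ$
by attaching one 3-cell, which meets each sheet twice. Hence
$V^*=H_2(T^\circ,\partial T^\circ;\Z_2)$. Evaluation on the folded edges is the
boundary map to $H_1(\partial T^\circ;\Z_2)=\Z_2^m$, and by
Poincar\'e--Lefschetz duality its image has dimension $m/2$.
\end{proof}

By parity no triangle has three folded sides. By (L1) and (L2), two folded
sides of a triangle are distinct edges, and they determine that triangle.

\begin{defn}[Cluster]
A \emph{cluster} is a class of folded edges under the equivalence relation
generated by lying in a common triangle. It is \emph{closed} if every triangle
with one side in the cluster has two. A \emph{rim triangle} of a closed cluster
is a triangle that has no side in the cluster, but is a face of a tetrahedron
that does have an edge in the cluster.
\end{defn}

If a tetrahedron meets a closed cluster, it does so in the three or four edges
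crossed by a normal triangle or quadrilateral. Its other edges are ordinary and
not odd, by parity. In particular, rim triangles have ordinary sides.

\begin{lemma} \label{l-rim}
The rim triangles of any $h$ closed clusters give at least $h-1$ linearly
independent relations among the ordinary edges.
\end{lemma}

\begin{proof}
We may assume $h\ge2$, so that no cluster meets every tetrahedron. Fix one of
the clusters, with $\mu$ edges. Form $U$ from the tetrahedra that meet it,
glued only along the triangles that meet it. Suppose $A$ of these tetrahedra
are of quadrilateral type and $B$ are of triangle type. Then $\partial U$ is a
closed surface made from $B>0$ rim triangles. Let $f$ be its number of
vertices, and let $q$ be the number of interior ordinary edges of $U$.

\emph{Step 1: two Euler characteristics.}
The normal discs form a closed connected surface $S$ with $\mu$ vertices, whose
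1-skeleton is a simple graph. We have $\chi(S)=\mu-A-B/2$.

The vertex link $\Lambda_U$ of $U$ is connected, since each of its triangles
contains a vertex from the cluster. Its interior is an open subset of the
sphere $\Lambda$. So $\Lambda_U$ is planar, and its $f$ boundary circles lie in
different components of the complement of this open set. It has $4(A+B)$
triangles, $\mu+2q$ interior vertices and $3B$ boundary edges. Hence
\[ 2-f=\mu+2q-2A-B/2=\chi(S)+2q-A\le 2+2q-A . \]

An interior ordinary edge of $U$ lies only in tetrahedra of quadrilateral type,
and its neighbours in $\Lambda$ come from the cluster. By (L1) and (L2) its
degree is at least three. If the degree were three then (L3) would force a
quadrilateral of $S$ to have two adjacent sides identified. As the 1-skeleton
is simple, the other two sides would be identified also, giving $B=0$. So the
degree is at least four.

Each tetrahedron of quadrilateral type has two edges outside the cluster. Let
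$p$ count those of these $2A$ edges that lie on $\partial U$. We have shown
\begin{equation} \label{e-p}
p\le 2A-4q\le 2f .
\end{equation}

\emph{Step 2: clusters of the first kind.}
Suppose some edge $e$ of $\partial U$ joins different vertices of $\partial U$.
Its ends lie in different components of the complement of the interior of
$\Lambda_U$. The link belonging to any other closed cluster is a connected
subset of this complement, so $e$ lies in no rim triangle of another cluster.
Moreover $e$ cannot occur twice in a rim triangle, for the corner between the
two occurrences would either violate (L1) or join the two ends of $e$ within
the complement. Choose a rim triangle containing $e$. Its relation is
independent of all those from other clusters.

\emph{Step 3: clusters of the second kind.}
Otherwise $\partial U$ has $f$ components, each with one vertex. Suppose one
component has $B'\ge2$ triangles and contributes $p'$ to $p$. Then its edges
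lie in $p'+3B'/2$ triangles that meet the cluster. As we follow the
corresponding boundary circle of $\Lambda_U$, the adjacent cluster vertices
trace out a closed walk of length $2p'$. This walk visits both folded sides of
each of those triangles, and so
\[ p'+\frac{3B'}2\le\binom{2p'}2 . \]
Thus $p'\ge2$. By (\ref{e-p}) we have $p'=2$ for every component, and then
$B'=2$. No edge of $\partial U$ is odd, so the orientation of $\Lambda$ orients
$\partial U$. Each component is therefore a two-triangle torus. Its boundary
circle is a hexagon, whose sides come alternately from the two triangles and
whose opposite vertices are the ends of one edge.

\emph{Step 4: the tori give independent relations.}
Consider all tori arising in Step~3 from our $h$ clusters, where two are
regarded as equal if they use the same triangles of $T$. Let $\tau$ be one of
them, belonging to $U$. If its two triangles are glued to each other then its
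edges lie in no other torus, and its relation is non-zero because it has three
terms. Suppose they are not glued to each other.

We first check that the three edges of $\tau$ are distinct in $T$. If exactly
two coincide then, by (L1) and (L2), two consecutive sides of the hexagon
coincide, and the triangles are glued after all. If all three coincide then the
hexagon alternates between two link vertices. The six triangles of $\Lambda_U$
along it have their third vertices among the at most four cluster vertices of
Step~3, so two of these triangles have the same three vertices. By (L2) their
common cluster vertex has degree two. This is impossible, since that vertex
also has a neighbour in the cluster.

So the hexagon is embedded, and it bounds a disc $D$ on the side away from
$\Lambda_U$. We claim that some edge of $\tau$ lies in no other torus. If not,
each pair of opposite vertices is joined by an arc through the interior of the
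link of another cluster. These three arcs lie in $D$, so they meet pairwise and
belong to one cluster. The hexagon is connected and misses the interior of that
cluster's link, so all three edges lie in a single torus $\tau'\ne\tau$. Two
hexagons on the same six vertices with the same opposite pairs have a pair of
opposite sides with the same ends. By (L2) these sides coincide, so $\tau$ and
$\tau'$ share both triangles. This contradiction proves the claim.

Thus the tori give independent relations. Join two clusters of the second kind
if they share a torus. A connected group of $j$ clusters has at least $j-1$
shared tori. It has a further torus unless its tetrahedra make up all of $T$,
in which case $j=h$. Together with Step~2 this gives at least $h-1$ relations.
\end{proof}

\begin{theorem} \label{t-folded}
Every principal piece satisfies $m\le 2d+2$.
\end{theorem}

\begin{proof}
Modulo the ordinary edges, all edges of a cluster are equal in $V$, and they
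vanish unless the cluster is closed. If there are $h$ closed clusters then
Lemmas~\ref{l-half} and~\ref{l-rim} give $m/2\le\dim V\le d-(h-1)+h$.
\end{proof}

Equality holds for the triangulation dual to the polyhedron in $\Omega$, which
has $m=8$ and $d=3$.

\section{Counting Pieces} \label{s-count}

A large piece can be assembled in superexponentially many ways. We now show
that this freedom must be paid for with ordinary edges beyond those that
Theorem~\ref{t-folded} already demands.

\begin{theorem} \label{t-pieces}
For each $\varepsilon>0$ there is a constant $C$ such that, up to isomorphism,
there are at most $C^v v^{\,t+\varepsilon v}$ principal pieces with parameters
$v,d,m$, where
\[ t=\min\Bigl\{\frac13\Bigl(d-\frac m2+1\Bigr),\ \frac{41}{126}\,d\Bigr\}. \]
\end{theorem}

Since $t\ge0$ by Theorem~\ref{t-folded}, we may assume that $v$ is large.
Section~\ref{s-cut} breaks the single vertex of $T$ into many vertices of
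bounded size, and Section~\ref{s-encode} uses these to describe $T$
economically.

\subsection{Cutting the Vertex Link} \label{s-cut}

We use the following consequence of the planar separator theorem \cite{lt}. For
each $\eta>0$ there is an $s$ such that any planar graph can be broken into
components of at most $s$ vertices by deleting at most a fraction $\eta$ of its
vertices.

Apply this with $\eta=\varepsilon/48$ to the dual graph of $\Lambda$, whose
vertices are the $4v$ corners of tetrahedra. Discard every tetrahedron that has
a deleted corner. The number $b$ of discarded tetrahedra satisfies
$1\le b\le\varepsilon v/12$. Form $T'$ from the other tetrahedra, using only
the face gluings among them.

Each vertex link of $T'$ is a connected planar surface with non-empty boundary
and at most $s$ triangles. There are at most $4b$ boundary triangles, and hence
at most $6b$ boundary edges. Call an edge of $T$ \emph{exposed} if it lies in a
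discarded tetrahedron. There are at most $6b$ exposed edges, and the other
edges of $T$ are precisely the interior edges of $T'$.

Let $G$ be the simple graph underlying the 1-skeleton of $T'$. Each edge of $G$
represents a \emph{bundle} of edges of $T'$ with the same two distinct ends.
Suppose there are $R$ bundles containing $R+X$ edges in all, and that $T'$ has
$\ell$ interior ordinary loops. An interior folded edge is a loop, so
\begin{equation} \label{e-edges}
R+X+\ell\le d+6b .
\end{equation}

For a vertex $u$, let $G_u$ be the graph on the neighbours of $u$ in which $x$
and $y$ are adjacent when $T'$ has a triangle with vertices $u,x,y$. A
component $K$ of $G_u$ is \emph{interior} if the bundles from $u$ to $K$
contain only interior edges. Let $\kappa$ be the number of interior components,
summed over all $u$. There are at most $12b$ other components.

A \emph{rung} at $u$ is a triangle with vertices $u,u,x$, where $x\ne u$. Its
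sides are a loop at $u$ and two edges of one bundle. By (L1) these two edges
are distinct, and if they are interior then by (L2) no other rung at $u$
contains them both. A rung is \emph{plain} unless its loop is an interior
folded edge.

\begin{lemma} \label{l-rungs}
Let $K$ be an interior component of $G_u$. Then the bundles from $u$ to $K$
carry at least two plain rungs at $u$, and contain at least $|K|+3$ edges.
\end{lemma}

\begin{proof}
Consider the tetrahedra that contain an edge from $u$ to $K$. All of their
vertices lie in $K\cup\{u\}$. Form a graph $H$ whose edges are the rungs at $u$
in these tetrahedra, and whose nodes are the tetrahedra containing such rungs.
A node has degree two or three, according to its number of corners at $u$. At a
node of degree two, both rungs have the same loop.

The corners at $u$ of our tetrahedra cannot form a closed surface, since the
link of $u$ is connected with boundary. The only faces across which they might
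fail to close up are those with three vertices at $u$. So $H$ has nodes of
degree three, and hence at least two of them. By parity each meets a plain
rung.

Suppose there is only one plain rung. Then there are exactly two nodes of
degree three, joined by this rung. Each has a face with three vertices at $u$,
two of whose sides are distinct folded edges. Following the other rungs through
$H$, we see that both faces contain the same two folded edges. By (L2) they are
glued to each other. So the corners at $u$ do close up, a contradiction.

Suppose next that the bundles contain at most $|K|+2$ edges. Different rungs
use different pairs of edges within a bundle, so $H$ has at most three edges.
It then consists of just two nodes of degree three. The two corners of these
tetrahedra that are not at $u$ form a closed surface, which is again
impossible.
\end{proof}

\begin{lemma} \label{l-joint}
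We have $R+\kappa+m/2\le d+12b+1$.
\end{lemma}

\begin{proof}
Let $E_0$ be the $\Z_2$ vector space with basis the exposed edges and the
interior ordinary loops. Let $E_1$ be the direct sum, over all bundles, of the
space of formal sums of an even number of edges of that bundle. Then
$\dim E_0\le 6b+\ell$ and $\dim E_1=X$. Let $V_0$ be the image of the natural
map $E_0\oplus E_1\to V$.

Suppose there are $h$ closed clusters with no exposed edge. The tetrahedra that
meet them lie in $T'$, and all their edges are loops. By Lemma~\ref{l-rim}, the
kernel of our map meets $E_0$ in dimension at least $h-1$.

Each plain rung also gives an element of the kernel, whose $E_1$ component is
the sum of its two bundle edges. By Lemma~\ref{l-rungs} these sums have rank at
least two over the bundles of each interior component. A bundle belongs to only
two components, so their total rank is at least $\kappa$. Hence
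\[ \dim V_0\le 6b+\ell+X-(h-1)-\kappa . \]

Now work modulo $V_0$, and consider a triangle containing an interior folded
edge $e$. It is either a rung or has three loops. If it has a second interior
folded side then this side equals $e$, and otherwise $e$ vanishes. Exposed
edges vanish as well. Thus the folded edges span a space of dimension at most
$h$ modulo $V_0$. Lemma~\ref{l-half} gives $m/2\le 6b+\ell+X+1-\kappa$, and the
result follows from (\ref{e-edges}).
\end{proof}

\subsection{Encoding a Piece} \label{s-encode}

Given an ordering of the vertices of $G$, let $\sigma$ be the sum over $u$ of
the number of components of the subgraph of $G_u$ induced by the vertices
earlier than $u$. Averaging such a count over all orderings is the idea behind
the $\mu$-numbers of Bagchi and Datta \cite{bd}, which Murai and Novik
\cite{mn} use to bound the rank of the fundamental group.

\begin{lemma} \label{l-order}
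Some ordering has $\sigma\le t+8b$.
\end{lemma}

\begin{proof}
First we label the vertices of each component of each $G_u$ with increasing
integers. Choose an unlabelled vertex $x$, adjacent to a labelled one unless we
are starting the component. Label $x$, and if $x$ lies in a 3-cycle of $G_u$
then go on to label the unlabelled vertices of one such cycle. Repeat until
finished.

Let $j(x)$ be the number of neighbours of $x$ in $G_u$ with smaller labels.
Then $j(x)\ge1$ except at the first vertex of each component, and $j(x)\ge2$
for at least a third of the vertices that lie in 3-cycles.

Now order the vertices of $G$ uniformly at random. In a component counted by
$\sigma$, the vertex $x$ with smallest label is earlier than $u$, whereas its
$j=j(x)$ neighbours with smaller labels are later than $u$. This event has
probability $1/((j+1)(j+2))$, which is $1/2$ for $j=0$, is $1/6$ for $j=1$, and
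is at most $1/12$ thereafter. The graphs $G_u$ have $2R$ vertices in all. If
$Y$ of these lie in no 3-cycle, then some ordering has
\begin{equation} \label{e-sigma}
\sigma\le\frac R3+\frac{\kappa+12b}3-\frac{2R-Y}{36}.
\end{equation}
Dropping the last term and using Lemma~\ref{l-joint} gives
$\sigma\le\frac13(d-m/2+1)+8b$.

For the other bound we estimate $Y$. At most $X$ bundles have more than one
edge, and at most $6b$ contain a boundary edge. Suppose the bundle $ux$ is a
single interior edge and that $x$ lies in no 3-cycle of $G_u$. This edge lies
in no rung, so any tetrahedron containing it has vertices $u,x,y,y$ for some
third vertex $y$. By (L1), both bundles $yu$ and $yx$ have more than one edge.
The triangle $uxy$ thus gives an edge in the link of $y$, joining two ends of
edges from such bundles.

There are at most $4X$ such ends in total. Choosing one link edge for each
bundle $ux$ gives a simple planar graph on them, which has at most $12X$ edges.
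Hence $Y\le 2(13X+6b)$. Also $3\kappa\le2X$ by Lemma~\ref{l-rungs}. Since
$2R-Y\ge0$, we may keep just one seventh of the last term of (\ref{e-sigma}),
and so
\[ \sigma\le\frac R3+\frac{2X}9+4b-\frac{2R-26X-12b}{252}
   \le\frac{41}{126}(R+X)+5b\le\frac{41}{126}\,d+7b . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-pieces}]
We describe $T$ in three stages, where all constants depend only on
$\varepsilon$. The graph $G$ has at most $4v$ vertices, each of degree at most
$3s$. Number them in the order given by Lemma~\ref{l-order}.

First we list the earlier neighbours of each vertex $u$ in turn. In each
component counted by $\sigma$ we name one vertex outright, with at most $4v$
choices. Each further vertex of the component can be reached from one already
listed along an edge of $G$. This edge joins two vertices earlier than $u$, so
it is already known, and there are boundedly many choices. Hence there are at
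most $e^{O(v)}v^{t+8b}$ possibilities for $G$.

Next we recover $T'$. The vertices of a tetrahedron are pairwise equal or
adjacent in $G$, and each vertex meets at most $s$ tetrahedra. Two tetrahedra
that are glued share a vertex. So $G$ leaves only $e^{O(v)}$ possibilities for
$T'$.

Finally, the faces of the discarded tetrahedra can be glued in at most
$(24v)^{4b}$ ways. Since $12b\le\varepsilon v$, the theorem follows.
\end{proof}

\section{Census Results} \label{s-census}

We can now count manifolds. Section~\ref{s-growth} treats the size of the
census and its typical member, and Section~\ref{s-exact} deduces exact values
of the complexity.

\subsection{Growth and Orientability} \label{s-growth}

\begin{lemma} \label{l-upper}
For each $\varepsilon>0$ there is a constant $C$ such that the number of
manifolds of complexity $\le n$ with a spine as in Section~\ref{s-prelim} and a
given value of $\beta$ is at most $C^n n^{\theta+\varepsilon n}$, where
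\[ \theta=\min\Bigl\{\frac{n+2}3,\ \frac{41n+44\beta+41}{126}\Bigr\}. \]
\end{lemma}

\begin{proof}
List the pieces in breadth-first order along a spanning tree of the pairing.
There are $e^{O(n)}$ choices for their parameters and for the pieces that are
not principal. By Theorem~\ref{t-pieces}, there are at most
$e^{O(n)}n^{\sum t+\varepsilon n}$ choices for the principal pieces.

Fix a numbering of the folded edges of each isomorphism type. The tree is then
determined by marking each of the at most $6n$ folded edges as leading to a
parent, to a child or to neither. The remaining $2\beta\le2n$ folded edges can
be paired in at most $(2n)^\beta$ ways. These data determine the manifold, and
$\beta+\sum t\le\theta$ by (\ref{e-sums}).
\end{proof}

\begin{lemma} \label{l-covers}
Let $\Gamma$ be a connected 8-valent multigraph on $k$ vertices. There is a
constant $C$ such that, for every $D$, the connected $D$-fold covers of
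$\Gamma$ include at least $(D!)^{3k}/C^D$ non-isomorphic multigraphs.
\end{lemma}

\begin{proof}
The group $\pi_1(\Gamma)$ is free of rank $3k+1$. Send one generator to a fixed
$D$-cycle and the others to arbitrary permutations. This gives $(D!)^{3k}$
different connected covers with basepoint. A single 8-valent multigraph on $kD$
vertices accounts for at most $kD\,(8!)^{kD}$ of them.
\end{proof}

\begin{theorem} \label{t-growth}
The number of closed irreducible 3-manifolds of complexity at most $n$ is
\[ \N(n)=n^{n/3+o(n)} . \]
\end{theorem}

\begin{proof}
For the upper bound, sum Lemma~\ref{l-upper} over $0\le\beta\le n$ and add the
three excluded manifolds. For the lower bound, Lemma~\ref{l-family} and the
case $k=1$ of Lemma~\ref{l-covers} give $\N(9D+1)\ge(D!)^3/C^D$. Hence
$\N(n)\ge n^{n/3}e^{-O(n)}$.
\end{proof}

\begin{theorem} \label{t-typical}
There is a $\delta>0$ such that, for large $n$, all but a fraction
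$n^{-\delta n}$ of the closed irreducible 3-manifolds of complexity at most $n$
contain at least $n/45$ disjoint two-sided projective planes with connected
complement. These manifolds are non-orientable, are not hyperbolic, and have
first Betti number at least $n/45$.

The number of closed {\ppirr} 3-manifolds of complexity at most $n$ is at most
$n^{41n/126+o(n)}$.
\end{theorem}

\begin{proof}
If $\beta<n/45$ then $\theta\le(\frac13-\frac1{5670})n+1$ in
Lemma~\ref{l-upper}. Comparing with Theorem~\ref{t-growth} proves the first
assertion. A two-sided projective plane gives an orientation-reversing element
of order two in the fundamental group, and $\beta$ disjoint two-sided surfaces
with connected complement give $\beta$ independent cohomology classes. For the
last assertion, take $\beta=0$.
\end{proof}

We have made no attempt to optimise the constants in Theorem~\ref{t-typical}.

\subsection{Exact Complexities} \label{s-exact}

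A counting argument usually bounds the complexity of most members of a family.
Here the family is closed under a large supply of covers, and so we can handle
every member.

\begin{theorem} \label{t-exact}
If $\Gamma$ is a connected 8-valent multigraph on $k$ vertices then
$c(M_\Gamma)=9k+1$.
\end{theorem}

\begin{proof}
Let $c=c(M_\Gamma)$, and take a spine as in Lemma~\ref{l-spine}. A connected
$D$-fold cover $\Gamma'$ of $\Gamma$ gives a $D$-fold cover $M_{\Gamma'}$ of
$M_\Gamma$. The preimage of the spine has $Dc$ vertices, and its complement
consists of $D$ balls.

Choose $D-1$ sheets that join these balls in a tree. Puncture each by deleting
it entirely, apart from a spanning arc if it is an annulus. Every sheet has a
vertex on its boundary, and every vertex meets at most six sheets. Therefore
\[ c(M_{\Gamma'})\le Dc-\frac{D-1}6 . \]

By Lemmas~\ref{l-family} and~\ref{l-covers}, at least $(D!)^{3k}/C^D$ different
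closed irreducible manifolds satisfy this bound. Applying
Theorem~\ref{t-growth} and letting $D\to\infty$, we obtain
$3k\le\frac13(c-\frac16)$. Thus $c>9k$, and Lemma~\ref{l-family} completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bd}
Bhaskar Bagchi and Basudeb Datta, \emph{On stellated spheres and a tightness
criterion for combinatorial manifolds}, European J. Combin. \textbf{36} (2014).

\bibitem{burton-fp}
Benjamin A. Burton, \emph{Face pairing graphs and 3-manifold enumeration},
J. Knot Theory Ramifications \textbf{13} (2004), 1057--1101.

\bibitem{burton}
Benjamin A. Burton, \emph{Enumeration of non-orientable 3-manifolds using face
pairing graphs and union-find}, Discrete Comput. Geom. \textbf{38} (2007),
527--571.

\bibitem{cp}
Guillaume Chapuy and Guillem Perarnau, \emph{On the number of coloured
triangulations of $d$-manifolds}, arXiv:1807.01022.

\bibitem{fmp}
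Roberto Frigerio, Bruno Martelli, and Carlo Petronio, \emph{Dehn filling of
cusped hyperbolic 3-manifolds with geodesic boundary}, J. Differential Geom.
\textbf{64} (2003), 425--455.

\bibitem{hn}
Wolfgang Heil and Seiya Negami, \emph{Graphs and projective planes in
3-manifolds}, Internat. J. Math. Math. Sci. \textbf{9} (1986), 551--560.

\bibitem{jrt}
William Jaco, J. Hyam Rubinstein, and Stephan Tillmann, \emph{Minimal
triangulations for an infinite family of lens spaces}, J. Topol. \textbf{2}
(2009), 157--180.

\bibitem{kp}
Matthias Kreck and Volker Puppe, \emph{Involutions on 3-manifolds and
self-dual, binary codes}, Homology Homotopy Appl. \textbf{10} (2008).

\bibitem{lt}
Richard J. Lipton and Robert E. Tarjan, \emph{Applications of a planar
separator theorem}, SIAM J. Comput. \textbf{9} (1980), 615--627.

\bibitem{martelli}
Bruno Martelli, \emph{Complexity of 3-manifolds}, arXiv:math/0405250.

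\bibitem{mp}
Bruno Martelli and Carlo Petronio, \emph{A new decomposition theorem for
3-manifolds}, Illinois J. Math. \textbf{46} (2002), 755--780.

\bibitem{matveev}
Sergei V. Matveev, \emph{Complexity theory of three-dimensional manifolds},
Acta Appl. Math. \textbf{19} (1990), 101--130.

\bibitem{mn}
Satoshi Murai and Isabella Novik, \emph{Face numbers and the fundamental
group}, arXiv:1606.02550.

\end{thebibliography}

\end{document}
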